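\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\DD{{\mathbb D}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\OO{{\mathcal O}}
\def\q{{\mathfrak q}}
\def\m{{\mathfrak m}}
\def\car{\mathscr{C}_p}
\def\formal{\Omega_{\rm formal}}
\def\bv#1{{\bf #1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\title{Dwork crystals without the Hasse--Witt condition}
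\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $y^2=x(x-1)(x-z)$ be a Legendre curve over $\Z_p$ with good reduction. Expand its invariant differential as $\sum a_mt^m\,dt/t$ in a local parameter at the origin. When the reduction is ordinary one has
\[
a_{p^s}\equiv\lambda\,a_{p^{s-1}}\pmod{p^s},
\]
where $\lambda$ is the unit root of the zeta function. A supersingular curve has no unit root. What survives is the congruence of Atkin and Swinnerton-Dyer,
\[
a_{p^s}-\alpha\,a_{p^{s-1}}+p\,a_{p^{s-2}}\equiv0\pmod{p^s},
\]
with $\alpha$ the trace of Frobenius. The two cases have a common explanation, see Katz \cite{Ka81}. De Rham classes, taken modulo those whose formal expansion is exact, form the Dieudonn\'e module of the formal group, and this module has rank $1$ or $2$. For hypersurfaces of any dimension, the ordinary half of this picture is the subject of Katz \cite{Ka85} and of Beukers and Vlasenko \cite{BV1}. This paper is about the other half.

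Let $R$ be a $p$-adically complete, $p$-torsion free ring with a Frobenius lift $\sigma$. Let $f(\bv x)$ be a Laurent polynomial over $R$ with Newton polytope $\Delta$ and a unit coefficient at some vertex. Let $\mu\subset\Delta$ be the complement of a union of faces, and write $(j\mu)_\Z$ for the set of lattice points in $j\mu$. The module $\Omega_f(\mu)$ is spanned by the functions
\[
(j-1)!\,\frac{\bv x^{\bv u}}{f(\bv x)^j},\qquad j\ge1,\quad\bv u\in(j\mu)_\Z .
\]
For $p>2$ its completion carries the Cartier operator $\car:\widehat\Omega_f(\mu)\to\widehat\Omega_{f^\sigma}(\mu)$. For $k\ge1$ let $Q_k$ be the quotient of the completion by the elements $\omega$ such that $p^{ks}$ divides $\car^s(\omega)$ for all $s$. For $k=1$ these elements are the formal derivatives. In Section~\ref{sec:cartier} we enlarge the completion slightly, so that $p=2$ is allowed as well.

Suppose that the Hasse--Witt matrix $\beta_p(\mu)$ is invertible. The main theorems of \cite{BV1}, Theorems 4.3 and 5.3, state that $Q_1$ is then free of rank $\#\mu_\Z$, and that its Cartier operator and connection are given by congruences for coefficients of powers of $f$. A geometric approach in the smooth case is in \cite{HLYY}. In \cite[Theorem 4.2]{BV3} Beukers and Vlasenko prove that $Q_k$ is free of rank $\#(k\mu)_\Z$ when $k<p$ and higher Hasse--Witt conditions hold at all levels up to $k$. At the end of \cite[\S3]{BV3} they suggest that $Q_k$ always has finite rank.

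We describe $Q_k$ for all $p$ and $k$, without any Hasse--Witt or smoothness condition on $f$. For a prime $\q$ of $R/pR$ let $r(\q)$ and $\Sigma(\q)$ be the number and the sum of those Newton slopes of $\car$ at $\q$ which are smaller than $k$. We shall see that
\begin{equation}\label{NH}
k\,r(\q)-\Sigma(\q)\le\sum_{j=1}^k\#(j\mu)_\Z .
\end{equation}
If equality holds we say that $f$ has \emph{finite height}, equal to $r(\q)$, at $\q$. The Hasse--Witt conditions force the height to have its smallest possible value $\#(k\mu)_\Z$. Our main results are the following.

\begin{itemize}
\item[(1)] If the height is finite and locally constant, then $Q_k$ is projective, its rank is the height, and it commutes with base change. Over a complete local ring it is enough that the height be finite at the closed point (Theorem~\ref{main1}).
\item[(2)] If $R/pR$ is a domain then, for every $f$, inverting one element outside $pR$ makes $Q_k$ isomorphic to $R^r\oplus\bigoplus_{i=1}^t R/p^{b_i}R$, where $r$ is the generic value of $r(\q)$ (Theorem~\ref{main2}).
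\item[(3)] If $R/pR$ is a regular domain, then $Q_k$ is finitely generated of rank $r$ \emph{if and only if} $r(\q)$ and $\Sigma(\q)$ are constant (Theorem~\ref{main3}).
\item[(4)] Replace $(j-1)!$ by $\lcm(1,\ldots,j-1)$. Then, for every $f$ and every $R$, the quotient by formal derivatives is the Dieudonn\'e module of the formal group of $f$ (Theorem~\ref{main4}). In the situation of (1) it equals $Q_1$, and the congruences of \cite{BV1} extend to it (Corollary~\ref{congruences}).
\end{itemize}

By (2), the finiteness suggested in \cite{BV3} holds over $\Z_p$ and its unramified extensions, and on a dense open part of every irreducible reduced family. It is false in general. For $f=(1-x)^2-tx^2$ over $\Z_p[[t]]$ every $Q_k$ has infinite rank (Proposition~\ref{counter}). We do not have a general criterion for the rank to be finite but larger than $r$.

Our main tool is a matrix of twisted power series, the \emph{Hasse--Witt series}, whose first coefficient modulo $p$ is essentially the Hasse--Witt matrix. For $k=1$ it is close to the sequence of matrices which Vlasenko \cite{Vl18} uses to prove integrality of the formal group, and to the formula of \cite{KTY} for heights of Calabi--Yau hypersurfaces. Zhang \cite{Zh20} identifies this group with an Artin--Mazur group. He relates its Dieudonn\'e module to rigid cohomology up to isogeny, and computes its Frobenius when $\beta_p$ is invertible. For $F$-crystals of finite rank, the counterparts of (1)--(3) are the Newton--Hodge decomposition and slope filtration of Katz \cite{Ka79} (see also \cite{Wa00}) and the purity theorem of de Jong and Oort \cite{dJO}. Dwork crystals have infinite rank, so we give direct proofs, but the use of exterior powers in Section~\ref{sec:regular} is borrowed from these works.

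\section{Regular functions and the Cartier operator}\label{sec:cartier}

From now on $p$ is any prime. The ring $R$ is $p$-torsion free, $p$-adically complete and separated, $\sigma$ is a Frobenius lift on it, and $\bar R=R/pR$. A \emph{base change} is a homomorphism of such rings which commutes with $\sigma$. One example is the map to the $p$-adic completion $R_H$ of $R[1/H]$. Another, for $\q\in\Spec\bar R$, is the canonical map $R\to W_\q$ to the Witt vectors of an algebraic closure of the residue field $\kappa(\q)$.

We fix a lattice polytope $\Delta\subset\mathbb R^n$ containing the support of $f$, and a vertex $\bv b$ at which the coefficient of $f$ is a unit. The set $\mu$ is as in the introduction, so that $j\mu+i\Delta\subset(i+j)\mu$ for $j\ge1$. As in \cite[\S\S2--3]{BV1}, we expand rational functions at $\bv b$ in the ring $\formal$ of series supported in the cone spanned by $\Delta-\bv b$. Put
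\[
\car\Bigl(\sum a_{\bv u}\bv x^{\bv u}\Bigr)=\sum a_{p\bv u}\bv x^{\bv u},\qquad\theta_i=x_i\frac{\partial}{\partial x_i}.
\]
Then $\car\theta_i=p\,\theta_i\car$ and $\car(g(\bv x^p)\omega)=g(\bv x)\car(\omega)$. The module $d^k\formal$ of formal $k$th derivatives consists of the series $\omega$ with $\car^s(\omega)\in p^{ks}\formal$ for all $s$.

For $j\ge1$ let $L_j$ be the module of fractions $A/f^j$ with $A$ supported in $j\mu$. We have $L_j\subset L_{j+1}$ and $L_j\cap p\formal=pL_j$. A superscript $\sigma$ on a module indicates the same module for $f^\sigma$. Let $\B$ be the set of $\bv v=(v_0,v_1,\ldots,v_n)$ such that $v_0\ge1$ and $(v_1,\ldots,v_n)$ lies in $(v_0\mu)_\Z$ but, if $v_0>1$, not in $\bv b+(v_0-1)\mu$. We write $\bv x^{\bv v}=x_1^{v_1}\cdots x_n^{v_n}$. Division by $f$, for a monomial order in which $\bv x^{\bv b}$ is the leading monomial, shows that the $\bv x^{\bv v}/f^{v_0}$ with $\bv v\in\B$, $v_0\le j$ form a basis of $L_j$. Hence the functions
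\[
\omega_{\bv v}=(v_0-1)!\,\frac{\bv x^{\bv v}}{f^{v_0}},\qquad\bv v\in\B,
\]
form a basis of $\Omega_f(\mu)$. We shall work in the module
\[
M=\Bigl\{\sum_{j\ge1}(j-1)!\,\eta_j\ :\ \eta_j\in L_j\Bigr\}=\prod_{\bv v\in\B}R\,\omega_{\bv v}\ \subset\ \formal .
\]
The coordinates in the product are unique, because the $\bv x^{\bv v}/f^{v_0}$ are linearly independent modulo $p$. The completion $\widehat\Omega_f(\mu)$ is the submodule where the coordinates tend to $0$.

The next proposition determines the image of $\car$. It is an analogue of Mazur's theorem on Frobenius and the Hodge filtration. Put
\[
\xi_{\bv v}=p^{v_0-1}(v_0-1)!\,\frac{\bv x^{p\bv v}}{f^{pv_0}}\in\Omega_f(\mu),\qquad\bv v\in\B .
\]

\begin{proposition}\label{image}
The operator $\car$ maps $M$ to $M^\sigma$, and
\begin{itemize}
\item[(i)] $\car(\omega_{\bv v})\in p^{\lceil v_0/p\rceil-1}M^\sigma$;
\item[(ii)] $\car(\xi_{\bv v})=p^{v_0-1}e_{\bv v}$, where $e_{\bv v}\in\omega^\sigma_{\bv v}+pM^\sigma$;
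\item[(iii)] $\car(M)\subset\sum_{v_0\le k}R\,p^{v_0-1}e_{\bv v}+p^kM^\sigma$ for every $k\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K_j=p^{j-1}(j-1)!\,L_{pj}$, and let $M_{\ge j}$ consist of the sums $\sum_{l\ge j}\eta_l$ with $\eta_l\in K_l$. For $p(j-1)<m\le pj$ the integers $(m-1)!$ and $p^{j-1}(j-1)!$ have the same valuation, so $M=M_{\ge1}$. Write $f^p=f^\sigma(\bv x^p)-pG$. The binomial expansion, used as in \cite[Proposition 3.3]{BV1}, gives
\[
\car\Bigl(p^{j-1}(j-1)!\frac{A}{f^{pj}}\Bigr)=p^{j-1}\sum_{i\ge0}\frac{p^i}{i!}\,(j+i-1)!\,\frac{\car(AG^i)}{(f^\sigma)^{j+i}}.
\]
For every prime $p$ and $i\ge1$ we have $p^i/i!\in p\Z_p$. This proves $\car(M_{\ge j})\subset p^{j-1}M^\sigma$, as well as (i) and (ii).

Let $Z=\{\omega\in M:\car(\omega)\in p^kM^\sigma\}$ and $Z'=Z+\sum_{v_0\le k}R\xi_{\bv v}$. We must show that $M=Z'$. Since $p^kM\subset Z$, it is enough to show that $M=Z'+pM$. We prove $M_{\ge j}\subset Z'+pM$ by descending induction on $j$, starting from $M_{\ge k+1}\subset Z$.

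Let $j\le k$ and $\omega=p^{j-1}(j-1)!\,\bv x^{\bv u}/f^{pj}$. For all $j$ such a function satisfies $\theta_i\omega\in u_i\omega+K_{j+1}$. So $\theta_i$ preserves each $M_{\ge l}$, and $u_i^k\omega\in\theta_i^k\omega+M_{\ge j+1}\subset Z+M_{\ge j+1}$. This settles the case where some $u_i$ is prime to $p$.

It remains to treat $p^{j-1}(j-1)!\,A(\bv x^p)/f^{pj}$ with $A$ supported in $j\mu$. After subtracting a combination of the $\xi_{\bv v}$ with $v_0=j$, we may assume that $A=f^\sigma A'$ with $A'$ supported in $(j-1)\mu$, where $A'=0$ if $j=1$. Our function is then
\[
p^{j-1}(j-1)!\,\frac{A'(\bv x^p)(f^p+pG)}{f^{pj}}\in pK_{j-1}+pK_j\subset pM.\qedhere
\]
\end{proof}

We fix the level $k\ge1$ for the rest of the paper and define
\[
U=\{\omega\in M:\car^s(\omega)\in p^{ks}M^{\sigma^s}\text{ for all }s\},\qquad Q=Q_k=M/U.
\]
For $p>2$ the intersection of $U$ with $\widehat\Omega_f(\mu)$ is the module $\mathscr F_k$ of \cite[Definition 3.1]{BV3}. Thus the quotient considered in \cite{BV1,BV3} is a submodule of $Q$, and equals $Q$ whenever $\Omega_f(\mu)\to Q$ is surjective.

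\begin{lemma}\label{formal}
If $k\le p$, then $U=M\cap d^k\formal$.
\end{lemma}

\begin{proof}
The $e_{\bv v}$ with $v_0\le k$ are linearly independent modulo $p\formal$, because $(v_0-1)!$ is a unit. By Proposition~\ref{image}(iii), $\car(\omega)\in p^k\formal$ therefore implies $\car(\omega)\in p^kM^\sigma$. If $\omega\in d^k\formal$ we can repeat the argument with $p^{-k}\car(\omega)$. The other inclusion is clear.
\end{proof}

\section{The Hasse--Witt series}\label{sec:series}

Call a matrix \emph{compact} if, for every $N$, all but finitely many of its rows are divisible by $p^N$. We identify $M$ and its twists with the module $R^\B$ of row vectors. Then $\Omega_f(\mu)$ becomes the submodule $M^0$ of vectors with finite support, and $\car$ becomes $\omega\mapsto\omega C$ with a compact matrix $C$. This matrix commutes with base change.

Later we shall replace $M$ by sublattices, so it is convenient to let $C$ be any compact $\B\times\B$ matrix. Put $C_s=CC^\sigma\cdots C^{\sigma^{s-1}}$ and
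\[
U^{(s)}=\{\omega\in M:\omega C_t\in p^{kt}M\text{ for }t\le s\},\qquad U=\bigcap_sU^{(s)},\qquad Q=Q(C)=M/U.
\]

\begin{definition}
A \emph{normal form} of $C$ is an expression
\[
p^{-k}C=XP^{-1}E+T
\]
with matrices over $R$ of the following kind. The matrix $P$ is diagonal of some size $h\ge0$, with diagonal entries among $p,\ldots,p^k$. The matrices $X$ and $T$ are compact. The matrix $E$ has an invertible $h\times h$ minor. Finally, $\Xi X=1$ for some matrix $\Xi$ with rows in $M^0$.
\end{definition}

The Cartier matrix has a normal form with $h=\#(k\mu)_\Z$. Indeed,
\[
M^\sigma=\bigoplus_{v_0\le k}Re_{\bv v}\oplus\prod_{v_0>k}R\,\omega^\sigma_{\bv v},
\]
and we decompose $\car(\omega)$ accordingly. By Proposition~\ref{image} we can take $P=\operatorname{diag}(p^{k+1-v_0})$, and take the $e_{\bv v}$ and the $\xi_{\bv v}$ with $v_0\le k$ as the rows of $E$ and $\Xi$. Note that $\ord_p\det P$ is the right-hand side of \eqref{NH}. The rows of $X$ and $T$ with $v_0>p(k+1)$ are divisible by $p$.

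Let $\E$ be the ring of series $\sum_{s\ge0}c_sF^s$ with $c_s\in R$ and $Fc=\sigma(c)F$. Let $\Pi=\E^h$ be the module of row vectors.

\begin{definition}
The \emph{Hasse--Witt series} of a normal form is the $h\times h$ matrix
\[
\Theta=P-\sum_{i\ge1}\gamma_iF^i,\qquad\gamma_i=E\,T^\sigma\cdots T^{\sigma^{i-1}}X^{\sigma^i}.
\]
We put $D=\Pi/\Pi\Theta$ and $D_s=\Pi/(\Pi\Theta+\Pi F^s)$. The \emph{height} at $\q\in\Spec\bar R$ is
\[
\hgt(\q)=\sup_s\,\dim D_s\otimes_R\kappa(\q).
\]
\end{definition}

The $R$-module $D_s$ is the cokernel of an explicit $sh\times sh$ matrix. Corollary~\ref{slopes} will show that this height agrees with the one in the introduction. Define an $R$-linear map $\rho:M\to\Pi$ by
\[
\rho(\omega)=\sum_{s\ge0}\omega\,TT^\sigma\cdots T^{\sigma^{s-1}}X^{\sigma^s}F^s .
\]

\begin{proposition}\label{embedding}
The map $\rho$ induces embeddings $M/U^{(s)}\subset D_s$ and $Q\subset D$. For $s=1$ we have $M/U^{(1)}=D_1=R^h/R^hP$.
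\end{proposition}

\begin{proof}
For $\omega\in M$ consider the vectors $\omega_s=p^{-ks}\omega C_s$ and $a_s=\omega_sX^{\sigma^s}P^{-1}$ over $R[1/p]$. They satisfy
\begin{equation}\label{recursion}
\omega_{s+1}=a_sE^{\sigma^s}+\omega_sT^{\sigma^s}.
\end{equation}
Since $E$ has an invertible minor, $\omega\in U^{(s)}$ if and only if $a_0,\ldots,a_{s-1}$ are integral. Solve \eqref{recursion} for $\omega_t$ in terms of $\omega,a_0,\ldots,a_{t-1}$ and multiply by $X^{\sigma^t}$. We find that $a_tP-\sum_{s<t}a_s\gamma_{t-s}^{\sigma^s}$ is the coefficient of $F^t$ in $\rho(\omega)$. In other words,
\begin{equation}\label{aTheta}
\rho(\omega)=a(\omega)\Theta,\qquad a(\omega)=\sum a_sF^s.
\end{equation}
Over $R[1/p]$ multiplication by $\Theta$ is injective, also modulo $F^s$. This gives the two embeddings. The last claim follows from $\Xi X=1$.
\end{proof}

For an $\bar R$-algebra $A$ we form $\E_A$ and $\Pi_A$ in the same way, with $\sigma$ the $p$th power map.

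\begin{lemma}\label{stall}
Suppose that $D_{N+1}\otimes A\to D_N\otimes A$ is injective. Then $Y\Theta=F^N$ for some matrix $Y$ over $\E_A$, and $\Pi_A/\Pi_A\Theta=D_s\otimes A$ for all $s\ge N$.
\end{lemma}

\begin{proof}
By assumption $\Pi_AF^N\subset\Pi_A\Theta+\Pi_AF^{N+1}$. Hence $Y'\Theta=ZF^N$ for some matrices $Y'$ and $Z$, where $Z$ has constant term $1$. Take $Y=Z^{-1}Y'$.
\end{proof}

So the sequence $\dim D_s\otimes\kappa(\q)$ increases strictly until it becomes constant. If $\hgt(\q)$ is finite, it is attained for all $s\ge\hgt(\q)$. In that case $\Theta$ is invertible over the skew field of Laurent series in $F$ over any perfect field containing $\kappa(\q)$. In particular it acts injectively on $\Pi_{\kappa(\q)}$.

\section{Finite height}\label{sec:finite}

In this section $C$ is a compact matrix with a normal form. Let $I$ be an ideal containing $p$ such that $R$ is $I$-adically complete. The main cases are $I=pR$ and the maximal ideal of a complete local ring. We call a base change $R\to R'$ \emph{admissible} if $R'$ is complete with respect to an ideal containing the image of $I$. For $I=pR$ this is no condition.

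\begin{proposition}\label{projective}
Suppose that the height is finite and locally constant on $\Spec R/I$. Then $D$ is a finitely generated projective $R$-module, its rank along $\Spec R/I$ is the height, and it commutes with admissible base change.
\end{proposition}

\begin{proof}
Let $N$ be the maximal height on $\Spec R/I$ and $A=R/\sqrt I$. The modules $D_N\otimes A$ and $D_{N+1}\otimes A$ are finitely presented and have the same locally constant fibre dimension. Since $A$ is reduced they are projective, and the surjection between them is bijective. Lemma~\ref{stall} gives $Y\Theta=F^N$ over $A$. Over a perfect field this implies $\Theta F^{-N}Y=1$, that is $\Theta^{\sigma^N}Y=F^N$. As $A$ is reduced, the last identity holds over $A$. Lift $Y$ to $\E$ and put
\[
Z_0=\Theta,\quad Z_1=Y,\quad Z_2=\Theta^{\sigma^N},\quad Z_3=Y^{\sigma^N}.
\]
Each of the three products $Z=Z_{i+1}Z_i$ is congruent to $F^N$ modulo $\sqrt I$. Adding finitely many elements of $\sqrt I$ to $I$ changes neither the topology nor admissibility. We may therefore assume that $Z=Z'+Z''F^N$, where $Z'$ has coefficients in $I$ and $Z''$ has constant term $1$.

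We now use Weierstrass division. Let $\pi(\sum b_sF^s)=\sum b_{s+N}F^s$, so that $\pi(aZ)=aZ''+\pi(aZ')$. Filter $\Pi$ by the submodules of series with coefficients in $I^j$. The filtration is complete, and $\sigma(I)\subset I$ because $p\in I$. The map $a\mapsto aZ''$ is bijective on each step, and $a\mapsto\pi(aZ')$ sends each step into the next. Hence $a\mapsto\pi(aZ)$ is bijective. This means that
\[
\Pi_i:=\Pi/\Pi Z_{i+1}Z_i\qquad(i=0,1,2)
\]
is identified with the free module of vectors of degree $<N$ in $F$. The same argument applies after an admissible base change, and over the residue field $\kappa$ of a maximal ideal, which necessarily contains $I$. So the complex of finite free modules
\[
\Pi_2\xrightarrow{\ Z_1\ }\Pi_1\xrightarrow{\ Z_0\ }\Pi_0
\]
commutes with these changes of ring. So does the cokernel of its second map, which is $D$. In particular $D\otimes\kappa=D_N\otimes\kappa$.

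Over $\kappa$ the complex is exact in the middle. Indeed, $aZ_0=bZ_1Z_0$ implies $a=bZ_1$, because $\Theta$ is injective on $\Pi_\kappa$. Locally at the maximal ideal we can thus write $\Pi_1=\Pi'\oplus\Pi''$, where $\Pi'$ lies in the image of $\Pi_2$ and $\Pi''\otimes\kappa\to\Pi_0\otimes\kappa$ is injective. Then $\Pi''\to\Pi_0$ is split injective with cokernel $D$. So $D$ is finitely presented and locally free of the stated rank.
\end{proof}

Suppose now that $R=W(\kappa)$ with $\kappa$ a perfect field. Define $V\omega=\sigma^{-1}(\omega C)$, so that $U^{(s+1)}=\{\omega:V\omega\in p^kU^{(s)}\}$. Let $\ell_s$ be the length of $U^{(s)}/U^{(s+1)}$. The map $p^{-k}V$ embeds each of these quotients in the preceding one, hence
\[
\ord_p\det P=\ell_0\ge\ell_1\ge\ell_2\ge\cdots .
\]

\begin{lemma}\label{field}
For $R=W(\kappa)$ the following are equivalent: {\rm(a)} the height is finite; {\rm(b)} $Q=D$; {\rm(c)} all $\ell_s$ are equal. In that case $F$ is topologically nilpotent on $Q$ and $FV=p^k$.
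\end{lemma}

\begin{proof}
The module $D_s$ has length $s\ell_0$, so (c) says that all maps $M\to D_s$ are surjective. Thus (b) implies (c). Since $X$ and $T$ are compact, the image of $\rho$ in $\Pi/p\Pi$ has finite dimension. Thus (c) implies (a).

Assume (a). By Proposition~\ref{projective} and its proof, $D$ is finitely generated and $F^ND\subset pD$ for some $N$. The operator $F$ is injective on $D$. Indeed, if $Fa=b\Theta$, then $b$ has constant term $0$, so $b=Fb'$ and $a=b'\Theta$. If $V\omega=p^k\eta$ with $\omega,\eta\in M$, then $a(\omega)=a_0+Fa(\eta)$ with $a_0$ integral. By \eqref{aTheta},
\begin{equation}\label{FV}
\rho(\omega)=F\rho(\eta)\quad\text{in }D.
\end{equation}
Since $D/FD=M/U^{(1)}$, we obtain $D=Q+FD$ and $Q\cap FD\subset FQ$. The composite
\[
D/Q\cong FD/(Q\cap FD)\longrightarrow FD/FQ\cong D/Q
\]
is a surjective $\sigma^{-1}$-linear endomorphism of a noetherian module, so it is injective. Therefore $FQ\subset Q$. It follows that $D=Q+F^ND=Q+pD$, and $Q=D$ by Nakayama's lemma. Finally \eqref{FV}, applied to $p^k\omega$, gives $FV=p^k$.
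\end{proof}

We come to our first main result.

\begin{theorem}\label{main1}
{\rm(i)} Suppose that the height is finite and locally constant on $\Spec R/I$. Then $Q=D$. This module is finitely generated and projective, its rank along $\Spec R/I$ is the height, and it commutes with admissible base change. It is generated by the image of $M^0$, and for the Cartier matrix already by the $\omega_{\bv v}$ with $v_0\le p(k+1)$.

{\rm(ii)} Conversely, let $R$ be noetherian and $R/I$ a Jacobson ring, for instance a finitely generated algebra over a field. If $Q=D$, or if $D$ is finitely generated, then the height is finite and locally constant on $\Spec R/I$.
\end{theorem}

\begin{proof}
(i) Consider the finitely many basis vectors of $M$ whose row in $X$ or in $T$ is non-zero modulo $p$. Let $\m$ be a maximal ideal. By Lemma~\ref{field} over $W_\m$, their images span $D_N\otimes W_\m/pW_\m$. Hence they span $D_N\otimes\kappa(\m)=D\otimes\kappa(\m)$. Now apply Nakayama's lemma and Proposition~\ref{projective}.

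(ii) If $Q=D$, the same vectors generate $\Pi$ modulo $\Pi\Theta+p\Pi$. As $\Pi$ is $p$-adically complete, they generate $D$. So assume that $D$ is finitely generated. Then the height is finite everywhere. Since $R$ is noetherian, $\Pi$ is flat and $\Pi\otimes\kappa(\m)=\Pi_{\kappa(\m)}$ for maximal $\m$. The matrix $\Theta$ is injective on $\Pi$ and on $\Pi_{\kappa(\m)}$, so $\operatorname{Tor}_1(D,\kappa(\m))=0$. Thus $D$ is projective, of rank $\hgt(\m)$ at $\m$. Let $\q\in\Spec R/I$ and $N=\hgt(\q)$. The closure of $\q$ contains a closed point $\m$ at which $D_N$ and $D_{N+1}$ have the same fibre dimensions as at $\q$. By Lemma~\ref{stall} we get $\hgt(\q)=\hgt(\m)$, which is the rank of $D$ at $\q$.
\end{proof}

\begin{remark}\label{ordinary}
For the Cartier matrix let $X_0$ consist of the rows of $X$ with $v_0\le k$. Then $\gamma_1\equiv X_0^\sigma\pmod p$. The fibre dimensions of $D_1$ and $D_2$ are $h$ and $2h-\operatorname{rank}X_0$. So the height is everywhere equal to $h$ precisely when $X_0$ is invertible, and then the $\omega_{\bv v}$ with $v_0\le k$ form a basis of $Q$. For $k=1$ we have $X_0\equiv\beta_p(\mu)\pmod p$, and we recover \cite[Theorem 4.3]{BV1}. The conditions of \cite[Definition 4.1(i)]{BV3} at the levels $1,\ldots,k$ make $X_0$ surjective modulo $p$. We thus also recover \cite[Theorem 4.2]{BV3} for the crystals $\widehat\Omega_f(\mu)$.
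\end{remark}

\section{Arbitrary height}\label{sec:general}

We reduce the general case to finite height by replacing $M$ with one of the sublattices $U^{(s)}$.

\begin{lemma}\label{modify}
{\rm(i)} If $\bar R$ is a domain, every compact matrix has a normal form over $R_H$ for some $H\notin pR$.

{\rm(ii)} Suppose that $C$ has a normal form. There are a compact matrix $C'$ and an injective map $S:M\to M$, preserving $M^0$, such that $SC=C'S^\sigma$ and $S$ maps $U^{(s)}(C')$ onto $U^{(s+1)}(C)$ for all $s\ge0$. In particular there is an exact sequence
\begin{equation}\label{exact}
0\to Q(C')\to Q(C)\to R^h/R^hP\to0 .
\end{equation}
All this remains true after any base change.
\end{lemma}

\begin{proof}
(i) If $p^k$ does not divide $C$, choose an entry $p^wu$ of least valuation $w$ and invert $u$. Divide its column by $p^wu$ to get a column of $X$. Divide its row by $p^w$ to get a row of $E$. Subtract $p^w$ times their product from $C$, and take $p^{k-w}$ as an entry of $P$. This clears the chosen row and column, and rows divisible by $p^N$ remain so. After finitely many steps the remainder is of the form $p^kT$. The chosen rows of $X$ and columns of $E$ form invertible triangular matrices.

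(ii) Put $S=1+X(P-1)\Xi$. Then $S^{-1}=1+X(P^{-1}-1)\Xi$, so $\omega S^{-1}$ is integral if and only if $\omega XP^{-1}$ is. Thus $MS=U^{(1)}$. The matrix $SC$ is compact and divisible by $p^k$, and $p^kS^{-1}$ is integral. Hence $C'=SC(S^\sigma)^{-1}$ is integral and compact. We have $C'_t=SC_t(S^{\sigma^t})^{-1}$. So $\omega C_t'\in p^{kt}M$ means that $p^{-kt}\omega SC_t$ lies in $MS^{\sigma^t}=U^{(1)}(C^{\sigma^t})$. This holds for all $t\le s$ precisely when $\omega S\in U^{(s+1)}(C)$.
\end{proof}

\begin{theorem}\label{main2}
Suppose that $\bar R$ is a domain. For all $f$, $\mu$ and $k$ there is $H\in R\setminus pR$ such that, over $R_H$,
\[
Q_k\cong R_H^{\,r}\oplus\bigoplus_{i=1}^tR_H/p^{b_i}R_H
\]
for some integers $r,t\ge0$ and $b_i\ge1$. This module is generated by the image of $\Omega_f(\mu)$ and commutes with every base change $R_H\to R'$.
\end{theorem}

\begin{proof}
Over the Witt ring $W_0$ of the generic point the sequence $\ell_s$ is non-increasing, hence constant for $s\ge s_0$, say. Apply the two parts of Lemma~\ref{modify} alternately, $s_0$ times each, and then part (i) once more. Over some $R_H$ we obtain a compact matrix $C^*$ with a normal form. Its generic lengths are $\ell_{s_0},\ell_{s_0+1},\ldots$, so by Lemma~\ref{field} its generic height $r$ is finite. After inverting one more element, its modules $D_r$ and $D_{r+1}$ have fibre dimension $r$ everywhere. The height is then constant, and Theorem~\ref{main1} applies to $C^*$.

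Now go back through the $s_0$ sequences \eqref{exact}. They show that $Q_k$ is finitely presented and generated by $M^0$. By the snake lemma they also show that it commutes with base change. Elimination as in Lemma~\ref{modify}(i) makes a presentation matrix diagonal after a further localization.
\end{proof}

When $R=W(\kappa)$ with $\kappa$ perfect, there is nothing to invert. By the proof above and Lemma~\ref{field}, $Q[1/p]=Q(C^*)[1/p]$ is a finite-dimensional space on which $V$ is bijective, with slopes in $[0,k)$. On the other hand, the iterates of $p^{-k}V$ preserve $U$. We therefore call the slopes of $V$ on $Q[1/p]$ the \emph{Newton slopes below $k$}. We write $r(\q)$ and $\Sigma(\q)$ for their number and their sum over $W_\q$. The rank in Theorem~\ref{main2} is $r(0)$.

\begin{corollary}\label{slopes}
Inequality \eqref{NH} holds. It is an equality if and only if $\hgt(\q)$ is finite, and then $\hgt(\q)=r(\q)$.
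\end{corollary}

\begin{proof}
We work over $W_\q$. On $Q(C^*)$ we have $FV=p^k$, and the cokernel of $F$ has length $\ell_{s_0}$. Hence $kr(\q)-\Sigma(\q)=\ell_{s_0}\le\ell_0$. Apply Lemma~\ref{field} and Theorem~\ref{main1}.
\end{proof}

\begin{remark}
Let $\kappa=\F_q$ with $q=p^a$. Then $V^a=\car^a$ is a linear, completely continuous operator on $M[1/p]$, and $U[1/p]$ is the set of vectors with bounded orbit under $q^{-k}V^a$. By the Riesz decomposition \cite{Se62}, the eigenvalues of $\car^a$ on $Q[1/p]$ are exactly its eigenvalues on $M[1/p]$ with $\ord_q<k$, with the same multiplicities. For $\mu=\Delta$ and $p>2$ the trace formula \cite[Theorem A.1]{BV1} determines them from the numbers of points on $f=0$. So in this case the height can be read off from the zeta function.
\end{remark}

\section{Regular base rings}\label{sec:regular}

We now find out exactly what has to be inverted for $Q_k$ to be finitely generated of rank $r(0)$. In this section $C$ is the Cartier matrix. We write $\wedge^iC$ for the matrix of its $i\times i$ minors, which is again compact. The valuation of a matrix is the least valuation of its entries. A \emph{null column} is a column vector whose entries tend to $0$. Given $r$ and $\Sigma$, we let
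\[
\Psi(w)=p^{-\Sigma}(\wedge^rC)\,w^\sigma
\]
act on null columns indexed by the $r$-element subsets of $\B$.

\begin{lemma}\label{wedge}
Let $R=W(\kappa)$ with $\kappa$ algebraically closed, and let $r$ and $\Sigma$ be the number and the sum of the slopes below $k$.
\begin{itemize}
\item[(i)] The map $\phi:M\to Q/{\rm torsion}\cong R^r$ is given by a compact matrix. For a suitable basis of $R^r$, the column $v=\wedge^r\phi$ is fixed by $\Psi$. The fixed null columns over $R[1/p]$ form the line $\Q_pv$, and the matrices $p^{-s\Sigma}\wedge^rC_s$ are bounded.
\item[(ii)] The function $\nu(i)=\liminf_s\frac1s\ord_p(\wedge^iC_s)-ki$ has minimum $\Sigma-kr$, and $r$ is the least $i$ at which it is attained.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\phi=V^{-1}\circ\phi\circ V$, and $V$ sends vectors supported outside a large finite set into $p^NM$. So $\phi$ is given by a compact matrix. Being surjective, it has an invertible $r\times r$ minor, and we may use its components in place of $r$ of the coordinates on $M$. Then $C=\left(\begin{smallmatrix}A&*\\0&B\end{smallmatrix}\right)$, where $A$ has size $r$ and slopes $\lambda_1\le\dots\le\lambda_r<k$. Since $p^N\ker\phi\subset U$ for some $N$, the matrices $p^{-ks}B_s$ are bounded.

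The matrix $\wedge^iC$ is block triangular, with diagonal blocks $\wedge^jA\otimes\wedge^{i-j}B$ for $j\le\min(i,r)$. By the Dieudonn\'e--Manin theorem the $s$th iterate of such a block has valuation at least
\[
s\Bigl(ki-\sum_{l\le j}(k-\lambda_l)\Bigr)-O(1).
\]
Each term of an entry of $\wedge^iC_s$ involves at most $r$ off-diagonal blocks. So the least of these bounds holds for $\wedge^iC_s$. For $i=j=r$ the block is $\det A=p^\Sigma u$ with $u$ a unit. This proves (ii) and the boundedness in (i). For $i=r$ all other blocks satisfy a strictly better bound. Hence $\Psi^s\to0$ modulo the line spanned by $v$, and fixed columns lie on this line. Finally, rescale one basis vector of $R^r$ so as to multiply $v$ by a unit $c$ with $c=u\sigma(c)$.
\end{proof}

\begin{theorem}\label{main3}
Suppose that $\bar R$ is a regular noetherian domain, and put $r=r(0)$, $\Sigma=\Sigma(0)$. The following are equivalent.
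\begin{itemize}
\item[(a)] $Q_k$ is a finitely generated $R$-module of rank $r$.
\item[(b)] $r(\q)=r$ and $\Sigma(\q)=\Sigma$ for all $\q\in\Spec\bar R$.
\item[(c)] The same holds for all $\q$ of codimension one.
\end{itemize}
\end{theorem}

\begin{proof}
The ring $R$ is a regular noetherian domain, and $R\to W_0$ preserves valuations. Let $\phi$ and $v$ be given by Lemma~\ref{wedge} over $W_0$. Choose $N$ so that $p^{N-s\Sigma}\wedge^rC_s$ is integral for all $s$ and $p^N$ kills the torsion of $Q$ over $W_0$. We use the auxiliary condition
\begin{itemize}
\item[(d)] some non-zero multiple $w$ of $v$ has all its entries in $R$.
\end{itemize}

(a)$\Rightarrow$(d). Choose $\psi:Q\to R^r$ with torsion kernel and cokernel. The map $Q\otimes W_0[1/p]\to W_0[1/p]^r$ induced by $\phi$ is surjective, hence bijective. So the matrices of $\psi$ and $\phi$ on the $\omega_{\bv v}$ differ by an invertible factor, and we can take $w=\wedge^r\psi$.

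(d)$\Rightarrow$(a). Let $U'=M\cap\ker\phi$. Choose a non-zero entry $w_J$, and let $\phi_J$ be the corresponding square submatrix of $\phi$. By Cramer's rule the non-zero entries of $w_J\,\phi\,\phi_J^{-1}$ are, up to sign, entries of $w$. Thus $M/U'$ embeds in $R^r$ with image of rank $r$. If $\omega\in U'$ and $p^{N+k}$ divides $\omega C$, then over $W_0$ we have $V\omega\in p^{N+k}\ker\phi\subset p^kU$, so $\omega\in U$. Hence $U'/U$ is a subquotient of the image of $C$ modulo $p^{N+k}$. That image is a finitely generated torsion module.

(d)$\Rightarrow$(b). We have $\Psi w=\alpha w$, where $\alpha$ lies in the fraction field of $R$ and has valuation $0$. Fix $\q$, and let $R'$ be the completed local ring of $R$ at $\q$, with maximal ideal $\m$. It is factorial, $p$ is prime in it, and $\sigma$ is flat on it by Kunz's theorem. Divide $w$ by the greatest common divisor of its entries in $R'$, and change $\alpha$ accordingly. Then $p^\Sigma\alpha\in R'$, so $\alpha$ is an element of $R'$ prime to $p$.

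We claim that $\alpha$ is a unit. In the $p$-torsion free ring $R'/\alpha R'$ we have $(\wedge^rC)w^\sigma=0$. By Proposition~\ref{image}(ii), some left multiple of $C$ equals $\operatorname{diag}(p^{v_0-1})E_\infty$, where the $\B\times\B$ matrix $E_\infty$ is congruent to $1$ modulo $p$. Hence $(\wedge^rE_\infty)w^\sigma=0$, and therefore $w^\sigma=0$, in $R'/\alpha R'$. But the ideal $\mathfrak a$ generated by the entries of $w$ is either $R'$ or contains a regular sequence of length two. By flatness the same holds for $\sigma(\mathfrak a)R'$. This proves the claim.

Iterating $\Psi w=\alpha w$ now gives $p^N\mathfrak a\subset\sigma^s(\mathfrak a)R'$ for all $s$. Let $\mathfrak p$ be the kernel of $R'\to W_\q$. For $a\in\mathfrak p$ we have $\sigma(a)=a^p+pb$ with $b\in\mathfrak p$. Thus $\sigma(\mathfrak p)\subset\m\mathfrak p$ and $\sigma^s(\mathfrak p)\subset\m^s$. If $\mathfrak a\subset\mathfrak p$, we would get $\mathfrak a=0$. So $w$ has non-zero image over $W_\q$, which gives $\nu_\q(r)\le\Sigma-kr=\nu_0(r)$. Valuations can only increase under specialization, so $\nu_\q(i)\ge\nu_0(i)$ for all $i$. By Lemma~\ref{wedge}(ii), $r(\q)=r$ and $\Sigma(\q)=\Sigma$.

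(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). Let $K$ be the fraction field of $\bar R$, so that $W_0=W(\bar K)$. Let $\OO$ be the completion of $R_{(p)}$, and $\OO^{\rm ur}\subset W_0$ the completion of its maximal unramified extension. By Theorem~\ref{main2} the map $\phi$ can be defined over $\OO$, and the equation $c=u\sigma(c)$ can be solved in $\OO^{\rm ur}$. So $v$ has entries in $\OO^{\rm ur}$. By Lemma~\ref{wedge}(i), the absolute Galois group of $K$ acts on $v$ through a continuous character $\chi$ with values in $\Z_p^\times$.

Let $\q$ have codimension one. Extend its valuation to $\bar K$ in any way, and let $\mathfrak o$ be the completed valuation ring. Its fraction field is algebraically closed. The ring $W(\mathfrak o)$ maps onto $W_\q$, and it is complete in the $(p,[\varpi])$-adic topology for any non-zero non-unit $\varpi\in\mathfrak o$. By (c), the same operator $\Psi$ has a fixed column $v_\q\ne0$ over $W_\q$. Lift it to a null column $y$ over $W(\mathfrak o)$. The Witt components of the null column $y'=p^\Sigma(\Psi y-y)$ lie in the maximal ideal of $\mathfrak o$, so $\sigma^s(y')\to0$ uniformly. We have
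\[
p^{N+\Sigma}(\Psi^{s+1}y-\Psi^sy)=(p^{N-s\Sigma}\wedge^rC_s)\,\sigma^s(y').
\]
Hence the columns $p^{N+\Sigma}\Psi^sy$ converge uniformly over $W(\mathfrak o)$. They are uniformly null, because they are bounded and $\wedge^rC$ is compact. The limit is a fixed null column which lifts $p^{N+\Sigma}v_\q$. By Lemma~\ref{wedge}(i) over the fraction field of $\mathfrak o$, it lies in $\Q_p^\times v$. Therefore $v$ has entries in $W(\mathfrak o)$ and non-zero image over $W_\q$. The second fact shows that $\chi$ is trivial on the inertia group.

As this holds for all $\q$ and all extensions, $v$ has entries in $W(\bar R^+)$, where $\bar R^+$ is the integral closure of $\bar R$ in $\bar K$. By Zariski--Nagata purity, $\chi$ modulo $p^j$ is split by a finite \'etale Galois cover of $\bar R$. Lift these covers to $R$. The lifts are contained in $\OO^{\rm ur}\cap W(\bar R^+)$. By Galois descent their $\chi^{-1}$-parts modulo $p^j$ form a compatible system of invertible $R/p^jR$-modules. In the limit we get a non-zero $c\in\OO^{\rm ur}\cap W(\bar R^+)$ on which the Galois group acts by $\chi^{-1}$. Then $cv$ has entries in $\OO\cap W(\bar R^+)$. This ring is $R$. Indeed, an element of it reduces modulo $p$ to an element of $K\cap\bar R^+=\bar R$, so we can subtract an element of $R$, divide by $p$ and continue.
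\end{proof}

The proof of (a)$\Leftrightarrow$(d) applies equally to the image of $\widehat\Omega_f(\mu)$ in $Q_k$. By Theorem~\ref{main2}, only finitely many primes of codimension one violate (c). If $\bar R$ is factorial, the product of their generators takes over the role of the Hasse--Witt determinant, even when that determinant vanishes identically.

\section{Periods mod $m$ and the Dieudonn\'e module}\label{sec:periods}

In this section $k=1$, and $R$ and $f$ are arbitrary. We show that all of $D$ is accounted for by functions, once the factorials are lowered. Define
\[
\widetilde\Omega=\{\omega\in\formal:\ \omega\in L_{p^s}+p^s\formal\text{ for all }s\ge1\}.
\]
These are the sums $\sum_{s\ge0}p^s\eta_s$ with $\eta_s\in L_{p^{s+1}}$. Equivalently, they are the sums $\sum_j\lcm(1,\ldots,j-1)\,\eta_j$ with $\eta_j\in L_j$. In particular $M\subset\widetilde\Omega$. Let $\Phi$ be the $R$-linear substitution $\bv x\mapsto\bv x^p$.

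\begin{lemma}\label{lcm}
We have $\car(\widetilde\Omega)\subset L_1^\sigma+p\widetilde\Omega^\sigma$ and $\Phi(L_1^\sigma+p\widetilde\Omega^\sigma)\subset\widetilde\Omega$.
\end{lemma}

\begin{proof}
A series belongs to $L_1^\sigma+p\widetilde\Omega^\sigma$ if and only if it lies in $L^\sigma_{p^{s-1}}+p^s\formal$ for all $s\ge1$. Now use $f^{p^s}\equiv f^\sigma(\bv x^p)^{p^{s-1}}\pmod{p^s}$.
\end{proof}

For $\bv v\in\mu_\Z$ and $m\ge1$ let $\tau_{m\bv v}(\omega)$ be the constant term of $(f/\bv x^{\bv v})^m\omega$. By \cite[Lemma 5.1 and Proposition 5.2]{BV1}, whose proofs hold for all $p$, we have modulo $m$
\begin{equation}\label{tau}
\tau_{m\bv v}(d\formal)\equiv0,\qquad\delta\circ\tau_{m\bv v}\equiv\tau_{m\bv v}\circ\delta,\qquad\tau_{m\bv v}\equiv\tau^\sigma_{m\bv v/p}\circ\car\quad\text{if }p\mid m.
\end{equation}
Here $\delta$ is any derivation of $R$. We collect these periods in a series
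\[
l_\omega(z)=\sum_{\bv v\in\mu_\Z}\sum_{m\ge1}\tau_{m\bv v}(\omega)\frac{z_{\bv v}^m}{m}
\]
in $h=\#\mu_\Z$ variables. Let $l$ be the column of the $l_{\omega_{\bv u}}$, $\bv u\in\mu_\Z$. Its coefficients are $\beta_m/m$, where $\beta_m=(\tau_{m\bv v}(\omega_{\bv u}))$ are the matrices of \cite{BV1}. The formal group of $f$ is $\G(z,z')=l^{-1}(l(z)+l(z'))$.

A \emph{quasi-logarithm} of $\G$ is a series $g\in R[1/p][[z]]$ without constant term such that the first partial derivatives of $g$, and $g(\G(z,z'))-g(z)-g(z')$, have coefficients in $R$. Following \cite[\S5.1]{Ka81}, the \emph{Dieudonn\'e module} $\DD(\G/R)$ is the module of quasi-logarithms modulo series with coefficients in $R$.

\begin{theorem}\label{main4}
For every $f$ there are isomorphisms
\[
D\ \cong\ \widetilde\Omega/(\widetilde\Omega\cap d\formal)\ \cong\ \DD(\G/R).
\]
The first sends $\rho(\omega)$ to $\omega$ for $\omega\in M$, and the second is $\omega\mapsto l_\omega$. In particular $Q_1\subset\DD(\G/R)$, with equality under the hypothesis of Theorem~\ref{main1}{\rm(i)}.
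\end{theorem}

\begin{proof}
Let $e$ be a column of $h$ series which is congruent to $(\omega^\sigma_{\bv v})_{\bv v\in\mu_\Z}$ modulo $p\widetilde\Omega^\sigma$. Starting from $\omega_0=\omega\in\widetilde\Omega$, Lemma~\ref{lcm} lets us write
\begin{equation}\label{expansion}
\car(\omega_s)=c_se^{\sigma^s}+p\,\omega_{s+1},\qquad c_s\in R^h,\quad\omega_{s+1}\in\widetilde\Omega^{\sigma^{s+1}}.
\end{equation}
Every $c=\sum c_sF^s\in\Pi$ arises in this way, namely from
\[
\iota(c)=\sum_{s\ge0}p^s\Phi^{s+1}(c_se^{\sigma^s})\in\widetilde\Omega .
\]
Moreover \eqref{expansion} implies $\omega\equiv\iota(c)$ modulo $d\formal$. Indeed, the difference is $\sum p^s\Phi^s(1-\Phi\car)\omega_s$, and $1-\Phi\car$ removes all exponents divisible by $p$.

For the first isomorphism take $e=(e_{\bv v})$. When $\omega\in M$, the normal form gives \eqref{expansion} with $c=\rho(\omega)$. For $f^\sigma$ and the functions $e_{\bv v}$ this says
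\[
e\equiv\sum_{i\ge1}p^{i-1}\Phi^i(\gamma_ie^{\sigma^i})\pmod{d\formal}.
\]
Applying $p\Phi$, we see that $\iota$ maps the rows of $\Theta=p-\sum\gamma_iF^i$ to formal derivatives. Since $\iota(Fc)=p\Phi(\iota(c)^\sigma)$, the same holds for all of $\Pi\Theta$. Conversely, suppose that $c\in\Pi F^s$ and that $\iota(c)$ is a formal derivative. Then $p^sc_se^{\sigma^s}\equiv\car^{s+1}\iota(c)\equiv0\pmod{p^{s+1}}$, so $p$ divides $c_s$. Subtract $p^{-1}c_sF^s\Theta$ from $c$ and continue. We find $c\in\Pi\Theta$, so $\iota$ induces the first isomorphism.

For the second take $e=(\omega^\sigma_{\bv v})$. The last congruence in \eqref{tau} says that $l_\omega(z)\equiv p^{-1}l_{\car\omega}(z^p)$ modulo $R[[z]]$, where the right-hand side is formed with $f^\sigma$. Hence \eqref{expansion} gives
\begin{equation}\label{honda}
l_\omega(z)\equiv\frac1p\sum_{s\ge1}c_{s-1}\,l^{\sigma^s}(z^{p^s})\pmod{R[[z]]}.
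\end{equation}
For $\omega=\omega_{\bv u}$ this is the hypothesis of Hazewinkel's functional equation lemma \cite[\S10.2]{Ha78}. So $\G$ has coefficients in $R$, as in \cite[Theorem 2]{Vl18}.

We show that the right-hand sides of \eqref{honda} are quasi-logarithms and represent all of $\DD(\G/R)$. This argument goes back to Lazard, Honda and Fontaine, cf.\ \cite{Fo77}. If $y\equiv y'\pmod p$, then $y^m\equiv y'^m\pmod{pm}$, so $l^{\sigma^s}(y)\equiv l^{\sigma^s}(y')\pmod p$. Take $y=\G(z,z')^{p^s}$ and $y'=\G^{\sigma^s}(z^{p^s},z'^{p^s})$. It follows that for $s\ge1$ the entries of $p^{-1}l^{\sigma^s}(z^{p^s})$ are quasi-logarithms. Their lowest terms are $p^{-1}z_{\bv v}^{p^s}$.

Now let $g$ be a quasi-logarithm, with lowest homogeneous part $g_N$. The derivatives of $g_N$, and $g_N(z+z')-g_N(z)-g_N(z')$, are integral. So monomials which involve more than one variable have integral coefficients in $g_N$. The coefficient $b$ of $z_{\bv v}^N$ satisfies $Nb\in R$ and $\binom Nib\in R$ for $0<i<N$. Thus $b\in R$, unless $N=p^s>1$, in which case $pb\in R$. We can therefore cancel $g_N$ by an integral polynomial and a combination of the series above. Induction on $N$ shows that $\omega\mapsto l_\omega$ maps $\widetilde\Omega$ onto $\DD(\G/R)$.

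By \eqref{tau} this map kills formal derivatives. It remains to show that, for $\omega\in\widetilde\Omega$,
\begin{equation}\label{detect}
\tau_{p^s\bv v}(\omega)\equiv0\pmod{p^s}\ \text{ for all }s\ge1,\ \bv v\in\mu_\Z\quad\Longrightarrow\quad\omega\in d\formal .
\end{equation}
By \eqref{tau} and \eqref{expansion}, the case $s=1$ gives $c_0\equiv0\pmod p$. So $\car(\omega)=p\omega'$ with $\omega'\in\widetilde\Omega^\sigma$. By \eqref{tau} again, $\omega'$ satisfies the same hypothesis for $f^\sigma$. Hence $p^s$ divides $\car^s(\omega)$ for all $s$.
\end{proof}

Over $W(\kappa)$ the module $\DD(\G/W(\kappa))$ is, up to a Frobenius twist, the classical Dieudonn\'e module \cite[\S5.5]{Ka81}. So for $k=1$ our height is the height of the formal group. The congruences of \cite[Theorem 5.3]{BV1} extend as follows.

\begin{corollary}\label{congruences}
Under the hypothesis of Theorem~\ref{main1}{\rm(i)}, the $\omega_{\bv u}$ with $\bv u\in\mu_\Z$ form a basis of a direct summand of $Q_1$. Suppose that they are completed to a basis $\eta_1,\ldots,\eta_r\in\Omega_f(\mu)$ of $Q_1$, which is always possible if $R$ is local. Let $B_m=(\tau_{m\bv v}(\eta_i))$. This is an $r\times h$ matrix whose first $h$ rows form $\beta_m$. Then there are unique $r\times r$ matrices $\Lambda_\sigma$ and $N_\delta$ over $R$ such that
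\[
B_{mp^s}\equiv\Lambda_\sigma B^\sigma_{mp^{s-1}},\qquad\delta(B_{mp^s})\equiv N_\delta B_{mp^s}\pmod{p^s}
\]
for all $m,s\ge1$. Their rows are the coordinates of $\car(\eta_i)$ in $Q_1^\sigma$ and of $\delta(\eta_i)$ in $Q_1$.
\end{corollary}

\begin{proof}
Let $\varrho$ be the matrix with rows $\rho(\omega_{\bv u})$. Over the residue field $\kappa$ of a maximal ideal we have $\Theta=-F\varrho$, so $\varrho$ acts injectively on $\Pi_\kappa$. If $c\in\kappa^h$ and $c\varrho=a\Theta$, then $c=-aF$ and hence $c=0$. So the $\omega_{\bv u}$ are independent in every $Q_1\otimes\kappa$, which proves the first claim.

The base change $\sigma$ is admissible, so the $\eta_j^\sigma$ form a basis of $Q_1^\sigma$. Therefore
\[
\car(\eta_i)\in L_1^\sigma+pM^\sigma\subset\sum_jR\eta_j^\sigma+pU^\sigma,\qquad\delta(\eta_i)\in\sum_jR\eta_j+U.
\]
Apply $\tau^\sigma_{mp^{s-1}\bv v}$ to the first relation and $\tau_{mp^s\bv v}$ to the second. Lemma~\ref{formal} and \eqref{tau} give the congruences. Uniqueness follows from \eqref{detect}.
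\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $p>2$, $f=y^2-x(x-1)(x-z)$, $\mu=\Delta^\circ$ and $k=1$. Then $\G$ is the formal group of the Legendre curve, see \cite[\S5]{BV1}. Let $z_0$ be the Teichm\"uller lift of a supersingular value, $R=W(\F_{p^2})[[z-z_0]]$ and $\sigma(z)=z^p$. The height at the closed point is $2$. So $Q_1$ is free of rank $2$, and Corollary~\ref{congruences} holds on the whole supersingular disc, although the generic fibre is ordinary. Over the $p$-adic completion of $\Z_p[z,1/(z(1-z))]$ the height is not constant. By Theorem~\ref{main1}(ii), $D$ is not finitely generated there.
\end{example}

\begin{example}
If $\beta_p(\mu)$ is invertible, Theorem~\ref{main4} and Remark~\ref{ordinary} give
\[
\lcm(1,\ldots,j-1)\,L_j\subset L_1+d\formal .
\]
In \cite{BV1} this is proved with the factor $(j-1)!$. Logarithmic denominators of this kind are familiar from \cite{Ke01}. The least common multiple cannot be lowered. Take $f=1-x$ over $\Z_p$ and $\mu=\Delta$, and suppose that $cL_j\subset L_1+d\formal$. For $0<i<j$ the module $L_j$ contains $x^i/(1-x)^{i+1}=\sum\binom Nix^N$. So $c\binom{p^s}{i}$ is congruent modulo $p^s$ to a constant independent of $s$. Letting $s\to\infty$, we see that this constant is $0$. Since $\binom{p^s}i$ is $p^s/i$ times a unit for large $s$, it follows that $i$ divides $c$.
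\end{example}

\begin{example}
The torsion in Theorem~\ref{main2} does occur. Take $f=(1-x)^2$ over $\Z_p$ and $\mu=\Delta^\circ$. Then $x/f=\sum Nx^N$ is a formal derivative, so $l$ is integral. By \eqref{honda}, $p$ kills $\DD(\G/\Z_p)$ and hence $Q_1$. But $Q_1$ maps onto $D_1=\F_p$.
\end{example}

A deformation of the last example shows that the rank of $Q_k$ need not be finite.

\begin{proposition}\label{counter}
Let $p>2$, $R=\Z_p[[t]]$, $\sigma(t)=t^p$, $f=(1-x)^2-tx^2$ and $\mu=\Delta^\circ$. Then $\widehat\Omega_f(\mu)/\mathscr F_k$ has infinite rank over $R$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Since $\mathscr F_k\subset\mathscr F_1$, we may take $k=1$. We have
\[
\omega:=\frac xf=\sum_{N\ge1}a_Nx^N,\qquad a_N=\frac{(1+\sqrt t)^N-(1-\sqrt t)^N}{2\sqrt t}.
\]
Here $\beta_p\equiv a_p\equiv t^{(p-1)/2}\pmod p$. So over $R_t$ the module $Q_1$ is free with basis $\omega$. Let $\partial=d/dt$. Then
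\[
(2t\partial+1)a_N=\frac N2\bigl((1+\sqrt t)^{N-1}+(1-\sqrt t)^{N-1}\bigr)\in N\Z[t],
\]
so $(2t\partial+1)\omega$ is a formal derivative. It follows that in $Q_1$ over $R_t$
\[
\partial^j\omega=\frac{(2j)!}{(-4)^j\,j!}\,t^{-j}\,\omega .
\]
The function $\partial^j\omega=j!\,x^{2j+1}/f^{j+1}$ belongs to $\Omega_f(\mu)$, and $\ord_p(2j)!\le j$. Hence for every integer $i\ge0$ the sum
\[
\sum_{j\ge0}\frac{(-4ip^2)^j}{(2j)!}\,\partial^j\omega
\]
converges in $\widehat\Omega_f(\mu)$ over $R$. Its image in $Q_1$ over $R_t$ is $y^i\omega$, where $y=\exp(p^2/t)\in R_t$.

It remains to show that $y$ is transcendental over the fraction field of $R$. Otherwise let $N$ be the degree and $g\ne0$ the constant term of its monic minimal polynomial. Differentiating the equation of $y$ and using $\partial y=-p^2t^{-2}y$, we get $\partial g/g=-Np^2t^{-2}$. This is impossible, because the logarithmic derivative of an element of $\Q_p((t))$ has at most a simple pole.
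\end{proof}

\end{document}
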